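# Counting the discontinuities in the performance of finite-time quantum Otto cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimal division of time between the compression and expansion of a harmonic quantum Otto engine is known from numerics to jump as the total time varies. We derive the long-time laws of these jumps for work and efficiency, with baths of arbitrary contact time. For a linear ramp of the squared frequency, the optimal ratio of stroke times generically has no limit. It approaches a periodic function, and the number of jumps up to time $T$ is $\Delta(\bar\omega T/\pi)^2+O(T)$, where $\bar\omega$ is the mean trap frequency and $\Delta$ is given in closed form. For general smooth ramps we find a sharp criterion for the jumps to persist. For $M$ modes with badly approximable frequencies there are at least of order $T^{1+1/M}$ jumps, and this exponent is attained.

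## I. Introduction

Heat engines can now be run with a single trapped atom [1], and the harmonic Otto cycle is their standard model [2]. A stroke of finite duration excites the oscillator, which costs work. The cost falls with the duration but also oscillates, so sharing a fixed time between two strokes is a nonconvex problem.

Rezek and Kosloff noticed numerically that cycles with optimal time allocation form a discontinuous set [3]. Zheng, Hänggi and Poletti [4] studied a cycle with an energy measurement after each stroke. They found that the optimal fraction of time given to compression jumps as the total time varies, at different places for work and for efficiency. Shastri and Venkatesh [5] found such jumps also for the reliability of the work and for a two-level medium. Both papers locate the jumps numerically and attribute them to competing local optima. Neither determines how many there are, whether they persist, or which ramps produce them.

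Analytic work has addressed neighboring questions. Chen, Sun and Dong split the extra work of a slow stroke into a mean part and an oscillating part. The mean part alone gives a cube-root rule for the ratio of stroke times [6], and the oscillating part can be exploited at special times [7]. That the excitation is governed by the ends of the ramp is a classical fact of adiabatic theory [8,9]. Cycles with one sudden stroke have been solved [10], and transitions between optimal protocols have been studied in classical stochastic thermodynamics [11].

Here we prove that the cycle of Ref. [4] has infinitely many jumps, and we find their number and size at long times. The count is quadratic in time, although the friction oscillates at a fixed frequency. The reason is that the oscillation moves the optimal *ratio* by a finite amount in every period. The optimal *duration* must therefore cross a growing number of local minima.

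Section II reduces the cycle to a minimization problem. Section III treats ramps whose two ends have the same order, including the ramp of Refs. [4,5]. Section IV treats ends of different order, and Sec. V treats several modes. We conclude in Sec. VI. The longer computations are in the appendices.

## II. Model

### The cycle

We use the cycle of Ref. [4], with $\hbar=1$ and $\hat H=(\hat p^2+\omega^2\hat x^2)/2$. Compression lasts a time $t$, and expansion a time $\tau-t$. During compression $\omega(t')=w(t'/t)$, where $w\in C^\infty[0,1]$ is positive and $w(0)=\omega_1<w(1)=\omega_2$. Expansion follows the reversed shape. The *linear ramp* is $w^2(\sigma)=\omega_1^2+(\omega_2^2-\omega_1^2)\sigma$. A nonselective energy measurement follows every stroke.

A unitary stroke maps $\hat a$ to $\alpha\hat a+\beta\hat a^\dagger$. On a diagonal state it multiplies $n=\langle\hat a^\dagger\hat a\rangle+1/2$ by Husimi's factor $1+\xi(t)$, where $\xi=2|\beta|^2$ [12]. By time reversal, the same function $\xi$ describes both strokes. We write $\xi_+=\xi(t)$ and $\xi_-=\xi(\tau-t)$.

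The Lindblad baths relax $n$ exponentially toward values $n_h>n_c$. Let $m_h,m_c\in[0,1)$ be the fractions of the initial deviation that survive the contacts. They are held fixed, and vanish for complete thermalization. The four corners of the steady cycle obey

$$
\begin{aligned}
n_2&=(1+\xi_+)n_1,& n_3&=m_hn_2+(1-m_h)n_h,\\
n_4&=(1+\xi_-)n_3,& n_1&=m_cn_4+(1-m_c)n_c .
\end{aligned}\tag{1}
$$

A positive solution exists exactly when $m_cm_h(1+\xi_+)(1+\xi_-)<1$. It is obtained by summing a geometric series, so each $n_i$ is nondecreasing in $\xi_\pm$. The absorbed and released heats are

$$
Q_h=\omega_2(1-m_h)(n_h-n_2),\qquad Q_c=\omega_1(1-m_c)(n_4-n_c).\tag{2}
$$

The work output is $W=Q_h-Q_c$, and the efficiency is $\eta=1-Q_c/Q_h$.

Let the *loss* $F(\xi_+,\xi_-)$ be the shortfall of the chosen figure of merit from its frictionless value. We set $F=\infty$ where the cycle is not an engine. By Eq. (2), both work and efficiency have the following property, which is all we shall use.

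**(L)** $F$ is smooth near the origin, with $F=a\xi_++b\xi_-+O(\xi_+^2+\xi_-^2)$ and $a,b>0$. Outside any neighborhood of the origin it has a positive lower bound.

Denote frictionless values by bars. Linearizing Eq. (1) gives

$$
\delta n_2=\frac{\bar n_1\xi_++m_c\bar n_3\xi_-}{1-m_cm_h},\qquad
\delta n_4=\frac{\bar n_3\xi_-+m_h\bar n_1\xi_+}{1-m_cm_h},
$$

and therefore

$$
\Big(\frac ab\Big)_\eta=\frac{\bar n_1}{\bar n_3}<1,\qquad
\Big(\frac ab\Big)_W=\frac{\bar n_1}{\bar n_3}\,
\frac{\omega_2(1-m_h)+\omega_1m_h(1-m_c)}{\omega_1(1-m_c)+\omega_2m_c(1-m_h)} .\tag{3}
$$

In the last fraction, the numerator exceeds the denominator by $(\omega_2-\omega_1)(1-m_h)(1-m_c)$. The two ratios are thus always different.

For complete thermalization, (L) also holds for the reliability $W/\sqrt{\operatorname{Var}W}$ of Ref. [5]. To see this, put $s_+=1+\omega_2\xi_+/(\omega_2-\omega_1)$ and $s_-=1-\omega_1\xi_-/(\omega_2-\omega_1)$, so that $W=(\omega_2-\omega_1)(s_-n_h-s_+n_c)$. The variance is a polynomial in $\xi_\pm$ [12]. Conditioning on the initial levels bounds it below by $(\omega_2-\omega_1)^2(s_-^2\sigma_h^2+s_+^2\sigma_c^2)$, where $\sigma_{h,c}^2$ are the thermal number variances. When $W>0$, the reliability is therefore at most $(n_h-n_cs_+/s_-)/\sqrt{\sigma_h^2+\sigma_c^2}$. Equality holds at the origin, and (L) follows.

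### Friction of a slow stroke

For $j=0,1$, let $k_j\ge1$ be the order of the first nonzero derivative of $w$ at $\sigma=j$. We assume both orders are finite, and define

$$
p=2\min(k_0,k_1),\quad d=|k_0-k_1|,\quad
\gamma_j=\frac{w^{(k_j)}(j)}{[2w(j)]^{k_j+1}},\quad
\Omega=2\bar\omega=2\int_0^1w\,d\sigma .
$$

Appendix A shows that, for large $t$,

$$
\xi(t)=Kt^{-p}\Big\{A(1/t)-t^{-d}\operatorname{Re}\big[B(1/t)e^{i(\Omega t+\chi)}\big]\Big\}.\tag{4}
$$

This is an identity, with $A$ and $B$ smooth up to $0$. The constants are

$$
K=2\sum_{j:\,2k_j=p}\gamma_j^2,\quad A(0)=1,\quad
B(0)=\varepsilon=\frac{4|\gamma_0\gamma_1|}{K},\quad
\chi=\arg(i^{k_1-k_0}\gamma_0\gamma_1).
$$

We exclude ramps that cancel their own friction, exactly or to leading order:

**(R)** $\xi(t)>0$ for all $t\geq0$. If $d=0$, then also $|\gamma_0|\ne|\gamma_1|$, that is, $\varepsilon<1$.

Appendix A proves the first condition whenever $w'/w^2$ is positive and strictly monotone on $(0,1)$. For the linear ramp $w'/w^2\propto w^{-3}$ and $\gamma_0/\gamma_1=(\omega_2/\omega_1)^3$, so (R) always holds. We assume (L) and (R) throughout.

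### The minimization problem

Let $t^*(\tau)$ be the smallest minimizer of $F$ over $0\le t\le\tau$. The ratio $t^*/\tau$ is the quantity $r_u^*$ of Ref. [4]. Fix a sufficiently large $\tau_0$, and let $N(T)$ be the number of discontinuities of $t^*$ in $[\tau_0,T]$. The letters $c,C$ denote positive constants.

By (R) and Eq. (4), $\xi(t)\ge c(1+t)^{-p}$, while an equal split gives $F=O(\tau^{-p})$. For large $\tau$, all minimizers therefore have $t/\tau$ in a fixed compact subset of $(0,1)$. Introduce

$$
h=1/\tau,\quad x=t/\tau,\quad \varphi=\Omega t+\chi,\quad \theta=\Omega\tau+2\chi,
$$

$$
\frac r{1-r}=\Big(\frac ab\Big)^{1/(p+1)},\quad q=1-r,\quad
u(x)=\frac{r^{p+1}}{x^p},\quad v(x)=\frac{q^{p+1}}{(1-x)^p}.\tag{5}
$$

By (L) and Eq. (4), $F$ is a constant times $h^pG(x,\varphi,\theta,h)$. Here $G$ is $2\pi$-periodic in $\varphi$ and $\theta$, and smooth up to $h=0$. For $d=0$, its value at $h=0$ is

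$$
G_0=u(x)g(\varphi)+v(x)g(\theta-\varphi),\qquad g(\varphi)=1-\varepsilon\cos\varphi .\tag{6}
$$

For $d\ge1$ we have $G=U(x,h)-h^dV(x,\varphi,\theta,h)$, with $U,V$ smooth and

$$
U|_{h=0}=u+v,\qquad
V|_{h=0}=\varepsilon\Big[\frac{u\cos\varphi}{x^d}+\frac{v\cos(\theta-\varphi)}{(1-x)^d}\Big].\tag{7}
$$

The function $u+v$ is minimal at $x=r$. For $p=2$ this is the cube-root rule of Ref. [6].

## III. Optimal time distribution for ramps with matched ends

**Theorem 1.** *Let $d=0$ and $a\ne b$. Define $\tilde r$ and $\Delta$ by*

$$
\frac{\tilde r}{1-\tilde r}=\left[\frac ab\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{\operatorname{sgn}(a-b)}\right]^{1/(p+1)},\qquad \Delta=|r-\tilde r|>0 .
$$

*(i) There is an even, analytic, $2\pi$-periodic function $X$ such that*

$$
t^*(\tau)/\tau=X(\Omega\tau+2\chi)+O(1/\tau).
$$

*It is strictly monotone on $[0,\pi]$, with $X(0)=r$ and $X(\pi)=\tilde r$.*

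*(ii) The number of discontinuities is*

$$
\boxed{\,N(T)=\Delta\Big(\frac{\bar\omega T}{\pi}\Big)^2+O(T).\,}\tag{8}
$$

*(iii) At each discontinuity there are exactly two minimizers, a distance $\pi/\bar\omega+O(1/\tau)$ apart. The optimal performance has a kink at all but $O(T)$ of them.*

Efficiency always has $a\ne b$, by Eq. (3). For the linear ramp, the theorem thus covers efficiency at all engine parameters, and work off a single hypersurface.

**Proof.** We first treat $x$ and $\varphi$ as independent. Appendix B shows that $G_0$ then has a unique minimizer $(X(\theta),\Phi(\theta))$, with positive definite Hessian and $|\Phi|<\pi/2$. It also shows that $X$ has the properties listed in (i).

To restore the constraint, write $t=(2\pi n+\varphi-\chi)/\Omega$ with $n\in\mathbb Z$ and $|\varphi|\le\pi$. Put $\delta=2\pi h/\Omega$ and $y=n\delta$. We must minimize

$$
G\big(y+h(\varphi-\chi)/\Omega,\ \varphi,\ \theta,\ h\big)\tag{9}
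$$

over $\varphi$ and over $y\in\delta\mathbb Z$. As $h\to0$, this function tends to $G_0$ with all derivatives, and the lattice becomes dense. All minimizers therefore lie in a small neighborhood of $(X,\Phi)$, uniformly in $\theta$.

In that neighborhood, minimizing Eq. (9) over $\varphi$ gives a smooth function $E(y,\theta,h)$ of real $y$, with $\partial_y^2E\ge c$. The divided difference

$$
\frac{E(y+\delta)-E(y)}{\delta}=\int_0^1\partial_yE(y+s\delta)\,ds\tag{10}
$$

is smooth up to $h=0$ and has positive derivative in $y$. It therefore has a single zero $Y(\theta,h)$, which is smooth and periodic in $\theta$, with $Y(\theta,0)=X(\theta)$. Define

$$
J(\tau)=\frac{\Omega\tau}{2\pi}\,Y(\Omega\tau+2\chi,1/\tau).\tag{11}
$$

The local minimum labeled $n+1$ is lower than the one labeled $n$ exactly when $n<J$. If $J$ is not an integer, the unique optimal label is $\lceil J\rceil$, and $t^*$ is locally smooth. If $J$ is an integer, the labels $J$ and $J+1$ tie.

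At every minimizer $y=X+O(h)$ and $\varphi=\Phi+O(h)$. This proves (i) and gives the distance in (iii). At $y=n\delta$, Eq. (10) is a positive smooth multiple of $n-J$. Two tied branches thus cross with different slopes whenever $J'\ne0$.

It remains to count the crossings. From Eq. (11),

$$
J'(\tau)=\frac{\Omega^2\tau}{2\pi}\big[X'(\theta)+hR(\theta,h)\big],
$$

with $R$ smooth and periodic in $\theta$. Since $X$ is analytic and nonconstant, the circle is covered by finitely many arcs, on each of which some derivative $X^{(j+1)}$ is bounded away from zero. The $j$th $\tau$-derivative of the bracket is $\Omega^jX^{(j+1)}+O(h)$. By Rolle's theorem, $J'$ has a bounded number of zeros per period.

Hence $J'$ has $O(T)$ zeros in $[\tau_0,T]$, which completes (iii). Between consecutive zeros, the number of integers crossed differs from the change in $J$, taken in absolute value, by at most one. Consequently

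$$
N(T)=\int_{\tau_0}^T|J'|\,d\tau+O(T)
=\frac{\Omega^2}{2\pi}\int_{\tau_0}^T\tau\,|X'(\Omega\tau+2\chi)|\,d\tau+O(T).
$$

By (i), the mean of $|X'|$ over a period is $\Delta/\pi$. This gives Eq. (8). ∎

Consider the fully thermalized cycle of Ref. [4], with $\omega_2=2\omega_1$, $n_c=\frac12\coth0.25$ and $n_h=\frac12\coth0.1$. Here $p=2$, $\varepsilon=16/65$ and $\bar\omega=14\omega_1/9$. The jumps of $t^*$ tend in size to $9\pi/(14\omega_1)$, and the formulas above evaluate as follows.

| Optimized quantity | $a/b$ | $r$ | $\tilde r$ | $\lim N(T)/(\omega_1T)^2$ |
|---|---|---|---|---|
| Work | $2n_c/n_h$ | 0.483 | 0.525 | 0.0103 |
| Efficiency | $n_c/n_h$ | 0.426 | 0.467 | 0.0101 |

For maximal work, compression and expansion thus take turns being the longer stroke, however slowly the engine runs.

## IV. Optimal time distribution for ramps with mismatched ends

When $d\geq1$, the oscillating part of the friction is smaller than the mean by a factor of order $t^{-d}$. It competes with the relative curvature of the mean, which is of order $t^{-2}$. This makes $d=2$ the critical case.

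**Theorem 2.** *Let $d\ge1$. Then $t^*(\tau)=r\tau+O(1)$, and the following hold.*

*(i) If $d\ge3$, or if $d=2$ and $\varepsilon\Omega^2<p(p+1)$, the minimizer is unique and smooth for all large $\tau$.*

*(ii) If $d=1$, or if $d=2$ and $\varepsilon\Omega^2>p(p+1)$, then $\liminf_{T\to\infty}N(T)/T>0$ for every irrational $r$.*

**Proof.** Since $G\to u+v$ uniformly, the minimizing $x$ tends to $r$. Shifting $t$ by $\pm2\pi/\Omega$ preserves $\varphi$ and cannot lower the loss. At fixed $\varphi$, the derivative $\partial_xG=(u+v)'+O(h)$ therefore vanishes within $O(h)$ of the minimizer. This gives $x=r+O(h)$.

Let $x_h=r+ht_0+O(h^2)$ minimize $U(\cdot,h)$. Write $t=r\tau+t_0+y/\Omega$, so that only bounded $y$ matter. Then $\varphi=\varphi_0+y$ with $\varphi_0=\Omega(r\tau+t_0)+\chi$, and

$$
U(x,h)-U(x_h,h)=h^2\big[\tfrac12\Gamma y^2+O(h)\big],\qquad \Gamma=\frac{p(p+1)}{rq\,\Omega^2}.
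$$

For $d\ge3$, the function $h^{-2}[G-U(x_h,h)]$ equals $\Gamma y^2/2$ up to an error $O(h)$ in $C^2$. For $d=2$, the same holds with $\Gamma y^2/2$ replaced by

$$
f(y)=\tfrac12\Gamma y^2-\varepsilon|Z|\cos(y+\zeta),\qquad
Z=\frac1r+\frac{e^{-i\theta}}q,\quad \zeta=\varphi_0+\arg Z .
$$

Since $|Z|\le1/(rq)$, the hypothesis of (i) gives uniform strict convexity. This proves (i).

For (ii), take $\theta$ modulo $2\pi$ in a short interval close to, but not containing, zero.

*Case $d=2$.* Now $\varepsilon|Z|>\Gamma$. At $\zeta=\pi$, the function $f$ has exactly two minimizers $\pm y_1$, with $0<y_1<\pi$. For $\zeta$ near $\pi$, its minimizers stay near these points. The identity $f(y)-f(-y)=2\varepsilon|Z|\sin y\sin\zeta$ shows that the preferred one changes as $\zeta$ passes $\pi$. Moreover,

$$
\frac{d\zeta}{d\tau}=\Omega\Big(\frac1r-\frac1q\Big)\frac{1-\cos\theta}{|Z|^2}\ne0 .
$$

*Case $d=1$.* Equation (7) gives $V(r,\varphi,\theta,0)=2\varepsilon\cos(\theta/2)\cos(\varphi-\theta/2)$. Stationarity in $t$ implies $\partial_\varphi V=O(h)$, and minimality then forces $\varphi=\theta/2+O(h)$ modulo $2\pi$. At all such points with bounded $y$, expanding $V$ in $x$ gives

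$$
h^{-2}G=\text{const}+\tfrac12\Gamma(y-y_*)^2+O(h),\qquad
y_*=\frac{\varepsilon\Omega}{p}(r-q)\cos\frac\theta2 ,
$$

where the constant depends only on $\tau$. These points satisfy $y-y_*=-\zeta+O(h)$ modulo $2\pi$, now with $\zeta=\varphi_0-\theta/2+y_*$. For $\zeta$ near $\pi$, the optimal $y-y_*$ is therefore near $\pm\pi$, and its sign changes as $\zeta$ passes $\pi$. Moreover,

$$
\frac{d\zeta}{d\tau}=\Omega\Big(r-\frac12\Big)\Big(1-\frac{\varepsilon\Omega}p\sin\frac\theta2\Big)\ne0 .
$$

In both cases, successive visits to the chosen $\theta$-interval shift $\zeta$ by $2\pi r$. Irrational rotations are equidistributed. In a positive fraction of the visits, $\zeta$ therefore stays near $\pi$, and starts and ends on opposite sides of $\pi$ by a fixed margin. During each sufficiently late visit of this kind, the minimizer is confined to two separated regions and occupies both. It must be discontinuous. ∎

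The ramps $w^2=\omega_2^2-(\omega_2^2-\omega_1^2)(1-\sigma)^l$ satisfy (R), with $p=2$ and $d=l-1$. For generic $a/b$, they give quadratically many jumps for $l=1$ and at least linearly many for $l=2$. For $l\ge3$ the jumps eventually stop. In the critical case $l=3$, this follows from $\varepsilon=\omega_1^3/\omega_2^5$, which gives $\varepsilon\Omega^2<4$.

The other side of the threshold also occurs. The ramp $w^2=\omega_1^2+(\omega_2^2-\omega_1^2)\sigma^3$ with $\omega_2=5\omega_1/4$ has increasing $w'/w^2$, $d=2$ and $\varepsilon\Omega^2>4(5/4)^3>6$.

## V. Optimal time distribution for several modes

Now let $M\ge2$ uncoupled modes, such as the axes of an anisotropic trap, share the stroke times $t$ and $\tau-t$. Each has its own baths and its own ramp. All ramps satisfy (R), with $d=0$ and a common $p$. The total work and efficiency satisfy (L) in $2M$ variables, so the reduction of Sec. II applies with vector phases $\varphi,\theta$. Absorbing $K_j$ into the weights $a_j,b_j$, we have

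$$
G_0=\sum_{j=1}^M\big[u_jg_j(\varphi_j)+v_jg_j(\theta_j-\varphi_j)\big],\qquad
u_j=\frac{a_j}{x^p},\quad v_j=\frac{b_j}{(1-x)^p}.
$$

Minimizing over $\varphi$ gives

$$
\sum_j\big[u_j+v_j-\varepsilon_j|u_j+v_je^{i\theta_j}|\big].\tag{12}
$$

Call $\theta$ *regular* if $G_0$ has a unique minimizer $z(\theta)=(X,\Phi)$ and its Hessian there is positive definite. We assume that the frequencies are badly approximable:

$$
\max_{j\ge2}\operatorname{dist}(n\Omega_j/\Omega_1,\mathbb Z)\ge c\,n^{-1/(M-1)}\qquad(n=1,2,\dots).\tag{13}
$$

An example is $\Omega_j\propto2^{j/M}$ [13].

**Theorem 3.** *Assume Eq. (13), and that $a_j\ne b_j$ for some $j$. Then for all large $T$,*

$$
N(T)\ge c\,T^{1+1/M}.
$$

*If every $\theta$ is regular, then also $N(T)\le CT^{1+1/M}$, and every jump at time $\tau$ has size between $c\tau^{1-1/M}$ and $C\tau^{1-1/M}$.*

For fixed weights, every $\theta$ is regular when the $\varepsilon_j$ are small, provided $u_j\ne v_j$ for all $j$ at the minimum of $\sum_j(u_j+v_j)$. Indeed, the minimizers of Eq. (12) then lie near that point. There Eq. (12) has positive second derivative, and each optimal $\varphi_j$ is unique and nondegenerate. The exponent $1+1/M$ is therefore attained.

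**Proof.** We use the transference theorem [13, Ch. V] in the following form. Under Eq. (13), any $L$ consecutive multiples of $(\Omega_2,\dots,\Omega_M)/\Omega_1$ come within $CL^{-1/(M-1)}$ of every point of the torus. In particular, the $\Omega_j$ are rationally independent.

Let $\theta$ range over a compact set of regular points, and put $\rho=\tau^{-1/M}$. For small $h$, the unconstrained minimizer of $G$ is $z(\theta)+O(h)$. The excess of $G$ over its minimum is comparable to the squared distance from this minimizer.

The times $t$ with $\varphi_1=\Phi_1$ modulo $2\pi$ form an arithmetic progression. Consider the $L=\lceil\tau\rho\rceil$ terms closest to $\tau X$. Since $\tau\rho=\rho^{-(M-1)}$, one of them has $(x,\varphi)$ within $C\rho$ of $z(\theta)$. Every true minimizer does at least as well, and so satisfies

$$
|t-\tau X(\theta)|\le C\tau\rho,\qquad|\varphi-\Phi(\theta)|\le C\rho .\tag{14}
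$$

Jumps are thus at most $C\tau\rho$. At a minimizer, the second $t$-derivative of $G$ is at least $c$, and the mixed derivative in $t$ and $\tau$ is bounded. Hence $|dt^*/d\tau|\le C$ between jumps.

We next show that $X$ varies along the flow $\theta=\Omega\tau+2\chi$. The point $\theta=0$ is regular, and so are all nearby points. At $\theta=0$ we have $\Phi=0$, and $R=X/(1-X)$ satisfies

$$
R^{p+1}=\frac{\sum_j(1-\varepsilon_j)a_j}{\sum_j(1-\varepsilon_j)b_j}.\tag{15}
$$

The part of Eq. (12) quadratic in $\theta$ is $\frac12\sum_j\varepsilon_j\theta_j^2/(u_j^{-1}+v_j^{-1})$. It follows that

$$
X(\theta)=X(0)+\sum_jX_j\theta_j^2+O(|\theta|^4),
$$

where $X_j=0$ exactly when $a_j/b_j=R^{p-1}$. If all $X_j$ vanished, Eq. (15) would give $R=1$ and $a_j=b_j$ for all $j$. This is excluded, so there is a ball of regular points on which $|\Omega\cdot\nabla X|\ge c$.

The linear flow on the torus is minimal, so it returns to the inner half of this ball with bounded gaps. On each passage, Eq. (14) forces $t^*$ to move by at least $c\tau$ in bounded time. This requires at least $c/\rho=c\tau^{1/M}$ jumps. Summing over the passages in $[T/2,T]$ gives the lower bound. Appendix C proves the upper bound on $N(T)$ and the lower bound on the jump size. ∎

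## VI. Conclusions

The jumps seen in Refs. [4,5] are the beginning of an infinite sequence. For the linear ramp, the optimal ratio oscillates indefinitely between two explicit values, and the jumps accumulate according to Eq. (8). Incomplete thermalization and the choice of figure of merit enter this law only through the ratio $a/b$.

The jumps can be removed by shaping the ramp, but smoothing both ends equally does not do it. One end must be smoother than the other by three orders, or by two orders with $\varepsilon\Omega^2<p(p+1)$. For several modes in the regular case, the jumps are fewer than for one mode, and their size grows with time.

These results are asymptotic. We have not estimated $\tau_0$, so they do not locate the first few jumps. They also leave open the borderline cases $a=b$ and $|\gamma_0|=|\gamma_1|$ for matched ends, rational $r$ in Theorem 2(ii), and equality at the threshold.

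## Appendix A: Friction of a single stroke

**Derivation of Eq. (4).** We use the all-order WKB construction [8], keeping track of smoothness in the small parameter. In this appendix $h=1/t$. A smooth function is *flat* if it vanishes to all orders at $h=0$. With primes denoting $d/d\sigma$, the equations of motion are $h\hat x'=\hat p$ and $h\hat p'=-w^2\hat x$.

The equation $Z^2-ihZ'=w^2$ has a formal solution $\sum_nh^nZ_n$, with

$$
Z_0=w,\qquad 2wZ_n=iZ_{n-1}'-\sum_{m=1}^{n-1}Z_mZ_{n-m}.
$$

By Borel's lemma, there is a smooth $Z(\sigma,h)$ with this Taylor series. The remainder $R=Z^2-ihZ'-w^2$ is flat. Put $\tilde w=\operatorname{Re}Z$, which is positive for small $h$, and $\hat b=(Z\hat x+i\hat p)/\sqrt{2\tilde w}$. We have

$$
h(Z\hat x+i\hat p)'=-iZ(Z\hat x+i\hat p)+iR\hat x,\qquad
\operatorname{Im}Z=\frac{h\tilde w'+\operatorname{Im}R}{2\tilde w}.
$$

Thus $h\hat b'=-i\tilde w\hat b$ up to flat multiples of $\hat b$ and $\hat b^\dagger$.

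Let $\Theta=h^{-1}\int_0^\sigma\tilde w$. A flat function stays flat when multiplied by $h^{-1}$ or $e^{\pm i\Theta}$. So $e^{i\Theta}\hat b$ and its adjoint obey a linear system with flat coefficients, whose propagator is the identity plus a flat matrix.

Next, $\hat b=\mu\hat a+\nu\hat a^\dagger$ and $\hat a=\bar\mu\hat b-\nu\hat b^\dagger$, where

$$
\mu=\frac{Z+w}{2\sqrt{w\tilde w}},\qquad \nu=\frac{Z-w}{2\sqrt{w\tilde w}} .
$$

With subscripts denoting values at $\sigma=0,1$, this gives

$$
\beta=\bar\mu_1\nu_0e^{-i\Theta_1}-\nu_1\bar\mu_0e^{i\Theta_1}+\text{flat}.
$$

By induction, each term of $Z_n$ contains derivatives of $w$ of total order $n$, and the term with $w^{(n)}$ is $(i/2w)^nw^{(n)}$. Hence $\nu_j=(ih)^{k_j}[\gamma_j+O(h)]$ and $\mu_j=1+O(h)$. The first-order coefficient $iw'/2w$ of $Z$ is imaginary, so $2\Theta_1-\Omega/h$ is smooth and $O(h)$. Absorbing this phase and the flat term, we obtain

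$$
\xi=2\big|c_0(h)-c_1(h)e^{i\Omega t}\big|^2,\qquad c_j=(ih)^{k_j}[\gamma_j+O(h)],
$$

with $c_0,c_1$ smooth. Expanding the square gives Eq. (4).

**Absence of exact zeros.** Let $t>0$, and let primes now denote derivatives in $\vartheta=\int\omega\,dt'$. With $\kappa=\dot\omega/2\omega^2$, the instantaneous Bogoliubov coefficients satisfy $\alpha'=-i\alpha+\kappa\bar\beta$ and $\beta'=-i\beta+\kappa\bar\alpha$. Therefore

$$
\Big[\frac{|\beta|^2}\kappa+\operatorname{Im}(\alpha\beta)\Big]'=\Big(\frac1\kappa\Big)'|\beta|^2 .
$$

Suppose $\kappa$ is positive and strictly monotone in the interior, and $\beta$ vanishes at the end of the stroke. The bracket then tends to zero at both ends. This holds even at an end where $\kappa\to0$, because monotonicity gives $|\beta|\le C\kappa$ near it.

The right side has one sign, and $(1/\kappa)'$ is nonzero on a dense set. Hence $\beta\equiv0$, which contradicts the equation for $\beta'$. Finally, a sudden quench has $\xi(0)=(\omega_2-\omega_1)^2/2\omega_1\omega_2>0$.

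## Appendix B: The limiting profile

By exchanging the strokes we may assume $r>q$, and by symmetry $0\le\theta\le\pi$. Put $\psi=\theta-\varphi$ and $f=g^{1/(p+1)}$. At fixed $\varphi$, Eq. (6) has $\partial_x^2G_0>0$. Its minimum over $x$ is $S^{p+1}$, where

$$
S=rf(\varphi)+qf(\psi),\qquad\text{attained at}\quad\frac x{1-x}=\frac{rf(\varphi)}{qf(\psi)} .\tag{B1}
$$

For uniqueness and a positive definite Hessian, it suffices that $S$ have a unique minimizer, with $S''>0$ there. Note that $f'(\varphi)\propto g(\varphi)^{-\alpha}\sin\varphi$, where now $\alpha=p/(p+1)>1/2$.

The function $f$ increases with the distance from $2\pi\mathbb Z$. If the distances of $\varphi$ and $\psi$ added up to more than $\theta$, shrinking them would lower $S$. Since $r>q$, the smaller distance belongs to $\varphi$. So minimizers lie in $[0,\theta/2]$, apart from the symmetry $\varphi\to-\varphi$ at $\theta=\pi$.

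For $\theta=0$ the minimizer is $\varphi=0$, and $S''=f''(0)>0$. For $\theta=\pi$ we have $f'(\varphi)\ge f'(\pi-\varphi)>0$ on $(0,\pi/2]$, so $S'>0$ there. The minimizer is again $\varphi=0$, and $S''\propto r(1-\varepsilon)^{-\alpha}-q(1+\varepsilon)^{-\alpha}>0$. Equation (B1) gives $X(0)=r$ and $X(\pi)=\tilde r$.

For $0<\theta<\pi$ we have $S'(0)<0<S'(\theta/2)$. A minimizer is thus interior and solves

$$
\Lambda(\varphi)\equiv\ln\frac{f'(\varphi)}{f'(\psi)}=\ln\frac qr<0 .\tag{B2}
$$

Put $k=\cos(\theta/2)$ and $z=\cos(\theta/2-\varphi)$, which increases from $k$ to $1$. Direct differentiation gives

$$
\Lambda'=2\sin\frac\theta2\left[\frac k{z^2-k^2}-\frac{\alpha\varepsilon(z-\varepsilon k)}{g(\varphi)g(\psi)}\right],
$$

where $g(\varphi)g(\psi)=1-2\varepsilon kz+\varepsilon^2(z^2+k^2-1)$. So $\Lambda'$ has the sign of the cubic

$$
P(z)=k\big[1-2\varepsilon kz+\varepsilon^2(z^2+k^2-1)\big]-\alpha\varepsilon(z-\varepsilon k)(z^2-k^2).
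$$

We have $P(k)>0$, and for $z\geq k$,

$$
P'(k)=-2\varepsilon(1+\alpha)(1-\varepsilon)k^2<0,\qquad
P''(z)=2\varepsilon[(1+\alpha)\varepsilon k-3\alpha z]<0 .
$$

Thus $P$ is strictly decreasing, and $\Lambda'$ changes sign at most once, from positive to negative. Since $\Lambda(0^+)=-\infty$ and $\Lambda(\theta/2)=0$, Eq. (B2) has exactly one solution, and $\Lambda'>0$ there. Hence $S''=rf'(\varphi)\Lambda'>0$. The implicit function theorem now shows that $X$ and $\Phi$ are analytic on the whole circle.

For monotonicity, set $s=g'/g$ and $\ell=f''/f'=\cot-\alpha s$. Differentiating Eq. (B2) gives $d\varphi/d\theta=\ell(\psi)/\Lambda'$ and $d\psi/d\theta=\ell(\varphi)/\Lambda'$. By Eq. (B1),

$$
\frac d{d\theta}\ln\frac X{1-X}=\frac{s(\varphi)\cot\psi-s(\psi)\cot\varphi}{(p+1)\Lambda'} .
$$

This is negative if $\psi\ge\pi/2$, since $0<\varphi<\pi/2$. It is also negative if $\varphi<\psi<\pi/2$, because

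$$
s(\varphi)\tan\varphi=\varepsilon\,\frac{1+\cos\varphi}{\cos\varphi}\cdot\frac{1-\cos\varphi}{1-\varepsilon\cos\varphi}
$$

is strictly increasing on $(0,\pi/2)$. Thus $X$ is strictly decreasing on $[0,\pi]$.

## Appendix C: Upper bound for several modes

Assume that every $\theta$ is regular. Cover $[T/2,T]$ by windows $\tau=\tau_1+\lambda$, with $0\le\lambda\le\rho=T^{-1/M}$. We show that for large $T$ each window contains a bounded number of jumps. Summing over windows and over dyadic ranges then gives $N(T)\le CT^{1+1/M}$.

**Few minima compete.** Let $\theta$ and $h$ refer to the start of a window. Let $t_n$ be the progression of times with $\varphi_1=\Phi_1(\theta)$, and put $z_n=(ht_n,\Omega t_n+\chi)$. By Eq. (14), every minimizer during the window lies within $C\rho$ of some $t_n$ with $|z_n-z(\theta)|\le C\rho$. Near each such $t_n$ there is a single local minimum, which moves smoothly.

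The admissible labels $n$ lie in an interval of length $CT\rho$. By Eq. (13), any two of them differ by at least $c\rho^{-(M-1)}=cT\rho$. So there are boundedly many labels, and every jump has size at least $cT\rho$. It remains to bound the number of ties between two labels.

**Many ties force an identity.** The value of the $n$th local minimum is $E(z_n,\lambda;\theta,h)$. For $z=(x,\varphi)$ near $z(\theta)$, this function is

$$
E=\min_{\mu\ \text{small}}G\Big(\frac{x+h\mu}{1+h\lambda},\ \varphi+\mu\Omega,\ \theta+\lambda\Omega,\ \frac h{1+h\lambda}\Big),
$$

and it is smooth in all its arguments. Two labels $n,m$ tie at the zeros in $\lambda$ of

$$
\int_0^1e\cdot\nabla_zE\big(z_n+s(z_m-z_n),\lambda;\theta,h\big)\,ds .
$$

Here $e=(e_0,0,e_2,\dots,e_M)$ is the unit vector along $z_m-z_n$, and $e_0$ is its $x$-component.

Suppose the number of ties is unbounded along a sequence of windows with $T\to\infty$. Pass to a subsequence on which $\theta$ and $e$ converge. By Rolle's theorem, the limit $e\cdot\nabla_zE(z(\theta),\lambda;\theta,0)$ vanishes to all orders at $\lambda=0$. It is analytic, so it vanishes identically.

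Let $\mu(\lambda)$ be the minimizing shift in this limit. It is analytic, with $\mu(0)=0$. Put $\nu=\lambda-\mu$ and

$$
\varphi_j=\Phi_j+\Omega_j\mu,\quad\psi_j=\theta_j-\Phi_j+\Omega_j\nu,\quad
S_j=\varepsilon_j(u_j\sin\varphi_j-v_j\sin\psi_j).
$$

At the fixed value $x=X$, stationarity in $\mu$ and the vanishing just found read

$$
\sum_j\Omega_jS_j=0,\qquad e_0\,\partial_xG_0+\sum_{j\ge2}e_jS_j=0 .\tag{C1}
$$

**The identity is impossible.** We claim that the $2M$ functions $e^{i\varphi_j},e^{i\psi_j}$ have transcendence degree at most $2M-2$ over $\mathbb C$. The first equation makes $e^{i\varphi_1}$ algebraic over the others, so we need one nontrivial relation among those others.

If $e_0=0$, the second equation is such a relation. If $e_0\ne0$, solve the two equations for $\sin\varphi_1$ and $\cos\varphi_1$, and substitute into $\sin^2\varphi_1+\cos^2\varphi_1=1$. The part of the result that is odd in $\psi_1$ is a nonzero multiple of $\sin\psi_1\sum_{j\ge2}\Omega_jS_j$. The relation is therefore nontrivial, and the claim follows.

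Ax's theorem [14] states that if $f_1,\dots,f_k\in\lambda\mathbb C[[\lambda]]$ are linearly independent over $\mathbb Q$, then $\mathbb C(f_1,\dots,f_k,e^{f_1},\dots,e^{f_k})$ has transcendence degree at least $k+1$. For the $2M$ series $i\Omega_j\mu,\ i\Omega_j\nu$, our claim bounds that degree by $2M$. These series are therefore rationally dependent. Since the $\Omega_j$ are rationally independent, $\mu$ and $\nu$ satisfy a nontrivial real linear relation. As $\mu+\nu=\lambda$, we get $\mu=\kappa\lambda$ and $\nu=(1-\kappa)\lambda$ for some constant $\kappa$.

The first equation of (C1) now equates two trigonometric sums, with frequencies $|\kappa|\Omega_j$ and $|1-\kappa|\Omega_j$. Comparing the largest frequencies gives $\kappa=1/2$. Comparing coefficients gives $u_j=v_j$ and $\varphi_j=\psi_j$ modulo $2\pi$ for every $j$. At $\lambda=0$, stationarity in $x$ then reads

$$
0=\partial_xG_0=p\Big(\frac1{1-X}-\frac1X\Big)\sum_ju_jg_j(\Phi_j).
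$$

So $X=1/2$, and $u_j=v_j$ becomes $a_j=b_j$ for all $j$. This contradicts the hypothesis and completes the proof of Theorem 3.

## References

[1] J. Roßnagel *et al.*, Science **352**, 325 (2016).

[2] R. Kosloff and Y. Rezek, Entropy **19**, 136 (2017).

[3] Y. Rezek and R. Kosloff, New J. Phys. **8**, 83 (2006).

[4] Y. Zheng, P. Hänggi and D. Poletti, Phys. Rev. E **94**, 012137 (2016); arXiv:1604.00489.

[5] R. Shastri and B. P. Venkatesh, *Optimization of asymmetric quantum Otto engine cycles*, arXiv:2204.04782.

[6] J.-F. Chen, C.-P. Sun and H. Dong, *Achieve higher efficiency at maximum power with finite-time quantum Otto cycle*, arXiv:1904.12128.

[7] J.-F. Chen, C.-P. Sun and H. Dong, *Boosting the performance of the quantum Otto heat engines*, arXiv:1907.11567.

[8] R. M. Kulsrud, Phys. Rev. **106**, 205 (1957).

[9] S. Morita, arXiv:quant-ph/0703050; N. Wiebe and N. S. Babcock, arXiv:1105.6268.

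[10] V. Singh *et al.*, *The asymmetric Otto engine: frictional effects on performance bounds and operational modes*, arXiv:2310.06512.

[11] A. P. Solon and J. M. Horowitz, arXiv:1712.05816; J. Meibohm, S. Monter, S. A. M. Loos and C. Bechinger, arXiv:2604.25798; R. Bao, arXiv:2607.20420.

[12] K. Husimi, Prog. Theor. Phys. **9**, 381 (1953); S. Deffner and E. Lutz, Phys. Rev. E **77**, 021128 (2008).

[13] J. W. S. Cassels, *An Introduction to Diophantine Approximation* (Cambridge University Press, 1957).

[14] J. Ax, *On Schanuel's conjectures*, Ann. of Math. **93**, 252 (1971).
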